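\documentclass[12pt,a4paper]{amsart}
\usepackage[textwidth=150mm,textheight=222mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,paralist}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bA}{{\bm{\mathcal A}}}
\newcommand{\W}{\mathrm W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ltd}{L^2(\R^d)}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp Uncertainty Principles]{Sharp Uncertainty Principles for Metaplectic Time-Frequency Representations}
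\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quadratic forms for which a sesquilinear metaplectic time-frequency representation obeys an uncertainty principle of Beurling or Hardy type. The answer is given by the spectral radius of one explicit matrix. At the threshold we find the optimal polynomial weight and the structure of the extremal functions, and we show that a Jordan block on the unit circle rules out extremal functions altogether. For quadratic representations we find the exact threshold for all positive semidefinite forms.

\noindent\textbf{81S07, 81S30, 42B10, 32A15.}
\end{abstract}
\maketitle

\section{Introduction}
The theorems of Hardy and Beurling \cite{Hardy,Hor91} measure the joint decay of a function and its Fourier transform against the exponential of a quadratic form. Both have counterparts for the short-time Fourier transform \cite{GZ,BDJ,Dem05}. Gr\"ochenig and Shafkulovska \cite{GS25} carried these over to the metaplectic time-frequency representations of Cordero and Rodino \cite{CR}. In this article we prove the optimal form of their theorems.

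We first fix the notation. The time-frequency shifts and the symplectic group are
\[
\rho(x,\omega)f(t)=e^{-\pi i x\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x),\qquad
\Sp(2d,\R)=\{S:S^t\J S=\J\},
\]
where $\J=\begin{psmallmatrix}0&I\\-I&0\end{psmallmatrix}$. A metaplectic operator $\hat S$ is a unitary operator on $\ltd$ with $\hat S\rho(z)\hat S^{-1}=\rho(Sz)$. Every $\bA\in\Sp(4d,\R)$ defines a time-frequency representation
\[
\W_\bA(f,g)=\hat\bA(f\otimes\overline g),\qquad f,g\in\ltd .
\]

The main result of \cite{GS25} is a dichotomy. For some $\bA$ there are non-zero $f,g$ such that $\W_\bA(f,g)$ has compact support. For every other $\bA$, a chain of matrix factorizations produces a particular matrix $M$ such that the integrability of $\W_\bA(f,g)e^{\pi|\lambda\cdot M\lambda|}$ forces $f\equiv0$ or $g\equiv0$ \cite[Thm.~4.4]{GS25}. A second particular matrix gives a Hardy-type theorem \cite[Cor.~4.5]{GS25}. Further choices of $M$ are listed in \cite[Sec.~7.2]{GS25}.

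This leaves the question of which matrices $M$ can be used. Let $M$ be an \emph{arbitrary} real symmetric $2d\times2d$ matrix, possibly indefinite or singular, and let $1\le p\le\infty$ and $N\in\R$. We consider the condition
\begin{equation}\label{eq:cond}
\frac{e^{\pi|\lambda\cdot M\lambda|}}{(1+|\lambda|)^N}\,\W_\bA(f,g)(\lambda)\in L^p(\R^{2d}).
\end{equation}
It is of Beurling type for $p=1$ and of Hardy type for $p=\infty$. Write $\bA=(A_{ij})_{i,j=1}^4$ with $d\times d$ blocks, and set
\begin{equation}\label{eq:X}
E_1=\begin{pmatrix}A_{11}&A_{13}\\A_{21}&A_{23}\end{pmatrix},\quad
E_2=\begin{pmatrix}A_{12}&-A_{14}\\A_{22}&-A_{24}\end{pmatrix},\quad
X=2E_1\J E_1^tM .
\end{equation}
Let $\spr(X)$ be the spectral radius of $X$. Let $V\subseteq\R^{2d}$ be the real invariant subspace that belongs to the eigenvalues of modulus one, generalized eigenvectors included. The form $\lambda\cdot M\lambda$ is non-degenerate on $V$. We denote its signature there by $(n_+,n_-)$ and put $\nu=\max(n_+,n_-)$. Our main result, Theorem~\ref{thm:main}, is the following trichotomy.

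\textbf{Alternative I.} If $\spr(X)<1$, then there are non-zero $f,g$ that satisfy \eqref{eq:cond}.

\textbf{Alternative II.} If $\spr(X)>1$, or if $\spr(X)=1$ and $X|_V$ is not diagonalizable over $\C$, then \eqref{eq:cond} implies $f\equiv0$ or $g\equiv0$, no matter how large $N$ is.

\textbf{Alternative III.} If $\spr(X)=1$ and $X|_V$ is diagonalizable over $\C$, then non-zero $f,g$ with \eqref{eq:cond} exist if and only if $N>\nu/p$ (for $p=\infty$: $N\ge0$). Up to metaplectic operators, every such $f$ and $g$ is a polynomial times a Gaussian in $\frac12\dim V$ of its variables.

In particular, the implication
\[
\int_{\R^{2d}}|\W_\bA(f,g)(\lambda)|\,e^{\pi|\lambda\cdot M\lambda|}\,d\lambda<\infty
\quad\Longrightarrow\quad f\equiv0\ \text{ or }\ g\equiv0
\]
\emph{holds if and only if $E_1\J E_1^tM$ has an eigenvalue of modulus at least $1/2$.} No hypothesis on $\bA$ is needed, and no factorization has to be computed.

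For the short-time Fourier transform, the form $x\cdot\omega$ was settled by Demange \cite{Dem05}, after work of Bonami, Demange and Jaming \cite{BDJ}. For positive definite forms, the role of the symplectic eigenvalues in Hardy's theorem is due to de Gosson and Luef \cite{dGL}. In these cases, and in those of \cite{GS25}, the non-zero eigenvalues of $X$ are semisimple and are all real or all imaginary. To our knowledge, the result for general $M$ is new already for the short-time Fourier transform. The recent papers \cite{DdGP,CGM,CGP} prove sharp theorems for pairs $(f,\hat Sf)$, and \cite{GNS} treats Lieb's inequality for $\W_\bA$. For Fourier pairs with indefinite forms see \cite{BD,Dem09}.

In the second part we turn to the quadratic representations $\W_\bA(f,f)$, for which less decay may already force $f\equiv0$. For all $\bA$ and all positive semidefinite $M$ we show that $e^{\pi\lambda\cdot M\lambda}\W_\bA(f,f)$ is square-integrable for some $f\not\equiv0$ if and only if it is so for some Gaussian. This gives a formula for the threshold (Theorem~\ref{thm:quad}). We do not determine the threshold for general quadratic representations with indefinite $M$.

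\textbf{Proof Method.} We use the factorization from \cite{GS24,GS25} to pass to the short-time Fourier transform, and we integrate out the eigenvalues of $X$ inside the unit disc. At this point there is no known theorem to transfer, and the main work is to prove one. We show that the ambiguity function is entire and that, after a regularization, it has finitely many zeros on complex lines parallel to an eigenvector of $X$. Non-real eigenvalues are handled with Kiselman's minimum principle. The Hadamard factorizations on these lines then yield an $X$-invariant bilinear form, which excludes Jordan blocks.

Two ideas are borrowed from earlier work. The Fourier invariance of products of ambiguity functions is the basic tool in \cite{GZ,BDJ,Dem05}, and our regularization is a phase-space version of the Gaussian convolution in \cite{BDJ}.

\textbf{Outline.} Section~2 contains the background material. Section~3 treats the short-time Fourier transform in the critical case. The main theorem is proved in Section~4, and quadratic representations are studied in Section~5. Section~6 gives examples. A lemma on entire functions is proved in the appendix.

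\section{Preliminaries}
\subsection{The ambiguity function}
We refer to \cite{Folland} for this subsection. Put $[z,w]=\J z\cdot w$, so that $\rho(z)\rho(w)=e^{\pi i[z,w]}\rho(z+w)$. The ambiguity function
\[
A(f,g)(z)=\langle f,\rho(z)g\rangle
\]
has the same modulus as the short-time Fourier transform. It is continuous, vanishes at infinity, and satisfies
\begin{align}
A(\rho(a)f,\rho(b)g)(z)&=e^{\pi i([a+b,z]+[a,b])}A(f,g)(z-a+b),\label{eq:cov}\\
A(\hat Sf,\hat Sg)(Sz)&=A(f,g)(z).\label{eq:symp}
\end{align}
Moyal's formula $\langle A(f,g),A(f',g')\rangle=\langle f,f'\rangle\overline{\langle g,g'\rangle}$ and \eqref{eq:cov} give
\begin{multline}\label{eq:fund}
A(f,f')(u+z)\,\overline{A(g,g')(u-z)}\\
=\int A(f,g)(w+z)\,\overline{A(f',g')(w-z)}\,e^{-2\pi i[u,w]}\,dw .
\end{multline}
Let $\check g(t)=g(-t)$, $A=A(f,g)$ and $B=A(f,\check g)$. Then
\begin{align}
B(u)&=2^{-d}\int A(w)e^{-\pi i[u,w]}\,dw,\label{eq:AB}\\
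B(u+z)B(u-z)&=\int A(w+z)A(w-z)e^{-2\pi i[u,w]}\,dw.\label{eq:BB}
\end{align}
The first identity also holds with $A$ and $B$ interchanged. The second is \eqref{eq:fund} with $f'=\check g$ and $g'=\check f$.

Let $\phi(t)=2^{d/4}e^{-\pi|t|^2}$, so that $A(\phi,\phi)(z)=e^{-\pi|z|^2/2}$. We use the same letter in every dimension. A \emph{Gaussian} is a function $e^Q\in L^2$ with a complex polynomial $Q$ of degree two. Equivalently, it is a non-zero multiple of some $\rho(a)\hat S\phi$. If $P\ne0$ is a polynomial, $\deg Q\le2$ and $Pe^Q\in L^2$, then $e^Q$ is a Gaussian. Linear coordinate changes and partial Fourier transforms map a polynomial times a Gaussian to a function of the same kind, and they preserve the degree. In particular, if $\gamma_j=\rho(a_j)\hat S_j\phi$ and $P_j\neq0$ are polynomials, then
\begin{equation}\label{eq:gauss}
|A(P_1\gamma_1,P_2\gamma_2)(z)|=|R(z)|\,e^{-\pi(z-a)\cdot\Sigma^{-1}(z-a)},
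\end{equation}
where $a=a_1-a_2$, $\Sigma=S_1S_1^t+S_2S_2^t$, and $R$ is a polynomial of degree $\deg P_1+\deg P_2$.

\subsection{Quadratic forms}
For the ambiguity function we have $E_1=I$ and $X=2\J M$. Thus
\begin{equation}\label{eq:ham}
[Xz,w]=-2Mz\cdot w=-[z,Xw].
\end{equation}
A symplectic change of coordinates replaces $M$ by $S^tMS$ and $X$ by $S^{-1}XS$. Below, $\R^{2n}\oplus\R^{2(d-n)}$ is the splitting of phase space induced by $\R^d=\R^n\times\R^{d-n}$.

\begin{lemma}\label{lem:normal}
If $\spr(2\J M)\le1$, then there is $S\in\Sp(2d,\R)$ such that $S^tMS=M_1\oplus M_2$ on $\R^{2n}\oplus\R^{2(d-n)}$, all eigenvalues of $2\J M_1$ have modulus one, and $\|2M_2\|<1$. If $2\J M_1$ is diagonalizable, we can also achieve $(2M_1)^2=I$.
\end{lemma}
\begin{proof}
By \eqref{eq:ham}, the generalized eigenspaces of $X=2\J M$ for $\mu$ and $\mu'$ are symplectically orthogonal unless $\mu+\mu'=0$. So the spectral subspaces for $|\mu|=1$ and $|\mu|<1$ are symplectic, and they are orthogonal with respect to both $[\cdot,\cdot]$ and $M$. This gives the splitting.

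Suppose that $X$ has operator norm at most $c$ for some Euclidean norm. By Williamson's theorem we may assume that this norm is $|Dz|$, where $D$ is a positive diagonal matrix that commutes with $\J$. Since $M$ is symmetric,
\[
\|2M\|=\spr(2M)\le\|2DMD^{-1}\|=\|DXD^{-1}\|\le c .
\]
We apply this to the second summand with some $c<1$. In the diagonalizable case we also apply it to the first summand with $c=1$. As $|\det 2M_1|=1$, all eigenvalues of $2M_1$ are then $\pm1$.
\end{proof}

\subsection{Subharmonic and entire functions}
We need two classical results.

\emph{Kiselman's minimum principle} \cite{Kis}. If $\Phi(w,\tau)$ is plurisubharmonic on $\C^2$ and independent of $\im\tau$, then $\inf_\tau\Phi(w,\tau)$ is subharmonic in $w$ or identically $-\infty$.

\emph{The Phragm\'en--Lindel\"of theorem in the form of Ahlfors and Heins} \cite{AH}. Let $s\not\equiv-\infty$ be subharmonic on $\C$, with $s(w)\le C(1+|w|)$ and $s\le0$ on $i\R$. Then there are $\sigma_\pm\in\R$ such that $s(w)\le\sigma_\pm|\re w|$ for $\pm\re w>0$, and $s(rw)/r\to\sigma_\pm|\re w|$ as $r\to\infty$ on almost every ray in this half-plane.

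The following lemma is proved in the appendix. We write $\Lambda_\C=\Lambda+i\Lambda$. Note that a proper analytic subset of $\C^m$ meets $\R^m$ in a null set.

\begin{lemma}\label{lem:entire}
Let $B\not\equiv0$ be entire on $\C^m$, let $\Lambda\subseteq\R^m$ be a subspace, and assume
\begin{equation}\label{eq:order}
|B(u+\zeta)|\le C_u\,e^{C_0|\zeta|^2},\qquad u\in\C^m,\ \zeta\in\Lambda_\C,
\end{equation}
with $C_0$ independent of $u$. Suppose that $\Lambda_\C$ has a basis of vectors $v$ such that $\alpha\mapsto B(u+\alpha v)$ has finitely many zeros for almost all $u\in\R^m$.
\begin{enumerate}[(i)]
\item For almost all $u\in\R^m$, the restriction of $B$ to $u+\Lambda_\C$ is of the form $Pe^Q$ with polynomials $P\neq0$ and $Q$, $\deg Q\le2$.
\item There are a quadratic form $c$ on $\Lambda_\C$, a proper analytic set $Z\subset\C^m$, and a function $b(u,\zeta)$, holomorphic in $u\notin Z$ and linear in $\zeta\in\Lambda_\C$, with the following property. For each $\zeta\in\Lambda_\C$ and all $u$ outside a proper analytic set $Z_\zeta\supseteq Z$, there is a polynomial $P_{u,\zeta}\ne0$ with
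\begin{equation}\label{eq:hadamard}
B(u+\alpha\zeta)=P_{u,\zeta}(\alpha)\,e^{c(\zeta)\alpha^2+b(u,\zeta)\alpha},\qquad\alpha\in\C .
\end{equation}
\end{enumerate}
\end{lemma}

\section{Uncertainty principles for the short-time Fourier transform}
In this section $q(z)=z\cdot Mz$ and $X=2\J M$. We call a pair of \emph{non-zero} functions $f,g\in\ltd$ \emph{admissible} for $M$, with exponent $N\geq0$, if
\[
\int_{\R^{2d}}\frac{|A(f,g)(z)|}{(1+|z|)^N}\,e^{\pi|q(z)|}\,dz<\infty .
\]

\begin{theorem}\label{thm:stft}
Assume that all eigenvalues of $X$ have modulus one and that $(f,g)$ is admissible with exponent $N$. Then $X$ is diagonalizable, and
\[
f=P_1\gamma,\qquad g=P_2\gamma,\qquad\gamma=\rho(a)\hat S\phi,
\]
where $(2S^tMS)^2=I$ and $P_1,P_2$ are polynomials with $\deg P_1+\deg P_2\le2N$.
\end{theorem}

\subsection{The proof strategy}
The proof has four steps.
\begin{enumerate}[(i)]
\item A priori decay: $A(f,g)$ decays faster than every exponential, also near the cone $q=0$.
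\item Regularization: we modify $f$ and $g$ so that $B=A(f,\check g)$ satisfies \eqref{eq:order} along the eigenvectors of $X$.
\item Zeros: $B$ satisfies the remaining hypothesis of Lemma~\ref{lem:entire}.
\item Jordan blocks: the span of the eigenvectors has an invariant complement, so it is the whole space. Lemma~\ref{lem:entire}(i) then identifies $f$ and $g$.
\end{enumerate}

\subsection{A priori decay}
\begin{proposition}\label{prop:decay}
Let $M$ be invertible, let $(f,g)$ be admissible, and put $A=A(f,g)$. Then there is $N'\geq0$ such that, for every $\kappa>0$,
\begin{equation}\label{eq:decay}
|A(z)|\le C_\kappa e^{-\kappa|z|}\qquad\text{and}\qquad|A(z)|\le C(1+|z|)^{N'}e^{-\pi|q(z)|}.
\end{equation}
\end{proposition}
\begin{proof}
Assume $\|f\|_2=\|g\|_2=1$ and put $F=A(f,\phi)$, $G=A(g,\phi)$. Then $|F|,|G|\le1$. Fix $b$ with $G(b)\ne0$.

\emph{Step 1. Analytic continuation.} For large $a\in\R^{2d}$ put $h=a-b$, $\xi=Xh/|Xh|$, and
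\[
\Phi(t)=\int A(h+w)\,e^{-\pi|w|^2/2-\pi i[a+b,w]}\exp\Big(-2\pi it\,\frac{[Xh,w]-q(h)}{|Xh|}\Big)\,dw .
\]
By \eqref{eq:fund}, $|\Phi(t)|=|F(a+t\xi)G(b+t\xi)|$ for real $t$. By \eqref{eq:ham}, $[Xh,w]-q(h)=q(w)-q(h+w)$. Hence there is $\delta\in(0,1]$, depending only on $M$, such that for $|\im t|\le\delta|a|$ the integrand is dominated by $|A(h+w)|e^{\pi|q(h+w)|}e^{-\pi|w|^2/4}$. So $\Phi$ is continuous on this strip, holomorphic inside, and bounded by $C|a|^N$.

\emph{Step 2. A limit function.} Suppose that $Fe^{\kappa|\cdot|}$ is unbounded. We claim that there are a unit vector $\xi$ and an entire function $\Psi$ with
\begin{equation}\label{eq:Psi}
|\Psi(t)|\le e^{6\kappa|\im t|/\delta},\qquad|\Psi(0)|=|G(b)|,\qquad|\Psi(t)|\le|G(b+t\xi)|\ \text{ for }t\in\R .
\end{equation}
The bounded functions $\psi_T(z)=\kappa T|z|/(T+|z|)$ increase to $\kappa|z|$ as $T\to\infty$. Let $a=a_T$ be a maximum point of $|F|e^{\psi_T}$. The maxima tend to infinity. Hence $|a_T|\to\infty$, and $|F(a)|\ge e^{-\kappa|a|}$ for large $T$.

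The function $\psi_T$ is $\kappa$-Lipschitz, and its Hessian at $z\neq0$ is at least $-2\kappa/|z|$. Treating $|t|\le|a|/2$ and $|t|\geq|a|/2$ separately, we obtain
\[
\psi_T(a+t\xi)\ge\psi_T(a)+\beta t-4\kappa t^2/|a|,\qquad t\in\R,
\]
where $\beta=\nabla\psi_T(a)\cdot\xi$ and $|\beta|\le\kappa$. Put $\Psi_T(t)=\Phi(t)e^{\beta t-4\kappa t^2/|a|}/F(a)$. Then $|\Psi_T(0)|=|G(b)|$, and the maximality of $a$ gives $|\Psi_T(t)|\le|G(b+t\xi)|\le1$ on $\R$. On the strip $|\im t|\le\delta|a|$ we have, for large $T$,
\[
|\Psi_T(t)|\le C|a|^Ne^{(1/16+4+1)\kappa|a|}\le e^{6\kappa|a|}.
\]
The three lines theorem gives $|\Psi_T(t)|\le e^{6\kappa|\im t|/\delta}$ there. Along a sequence $T\to\infty$, the vectors $\xi$ converge and the functions $\Psi_T$ converge locally uniformly. This proves \eqref{eq:Psi}.

\emph{Step 3. Exponential decay.} Choose $R$ such that $|G(b+y)|\le|G(b)|/2$ for $|y|\ge R$. Then \eqref{eq:Psi} and Bernstein's inequality give
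\[
|G(b)|/2\le|\Psi(R)-\Psi(0)|\le6\kappa R/\delta .
\]
This is false for small $\kappa$, so $F$ decays exponentially. Since $(g,f)$ is admissible too, the same holds for $G$. But then \eqref{eq:Psi} is impossible for every $\kappa$: the Fourier transform of $\Psi$ would be compactly supported and real-analytic, although $\Psi(0)\neq0$. Thus $F$, and by symmetry $G$, decays faster than every exponential. Moyal's formula gives $|A(z)|\le\int|F(w)G(w-z)|\,dw$, and the first estimate in \eqref{eq:decay} follows. The same estimate holds for $A(f,\check g)$.

\emph{Step 4. The pointwise bound.} By \eqref{eq:AB} and Step 3, $A$ is entire and bounded on $\{\max_j|\im z_j|\le1\}$. Let $z\in\R^{2d}$, $|z|\ge1$, and let $I$ be the cube with center $z$ and side $1/|z|$. Let $P_n$ be the Taylor polynomial of $A$ at $z$ of degree $n$ in each variable. Cauchy's estimates give $|A-P_n|\le C2^{-n}$ on $I$. Markov's inequality, applied in each variable, gives $\sup_I|P_n|\le Cn^{4d}|I|^{-1}\int_I|P_n|$. Since $q-q(z)$ is uniformly bounded on $I$, admissibility yields
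\[
|A(z)|=|P_n(z)|\le Cn^{4d}\big(|z|^{2d+N}e^{-\pi|q(z)|}+2^{-n}\big).
\]
Now take $n=\lceil C'|z|^2\rceil$ with a large constant $C'$.
\end{proof}

\subsection{Regularization}
For the rest of this section we assume the hypotheses of Theorem~\ref{thm:stft}. Let $\Lambda\subseteq\R^{2d}$ be the subspace for which $\Lambda_\C$ is the span of all eigenvectors of $X$. Then $X|_\Lambda$ is an isometry for some Euclidean norm $\|\cdot\|$ on $\Lambda$. Define a seminorm on $\R^{2d}$ and an operator on $\ltd$ by
\[
\|w\|_*=\sup\{|[y,w]|:y\in\Lambda,\ \|y\|\le1\},\qquad K=\int_\Lambda e^{-\pi\tau\|y\|^2}\rho(y)\,dy .
\]
Suitable multiples of $K$ tend strongly to the identity as $\tau\to\infty$. We fix $\tau\geq1$ so large that $Kf\ne0$, $Kg\ne0$, and $\|y\|_*\le\tau\|y\|$ on $\Lambda$.

\begin{lemma}\label{lem:reg}
The function $B=A(Kf,(Kg)^\vee)$ is entire and satisfies \eqref{eq:order}. Moreover, there is $m\geq0$ such that
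\begin{equation}\label{eq:key}
|B(u+z\pm iXz)\,B(u-z\pm iXz)|\le C_y(1+|z|)^m
\end{equation}
for all $u,y\in\R^{2d}$ and $z\in y+\Lambda$. Here the two signs are equal, and $C_y$ does not depend on $u$ or $z$.
\end{lemma}
\begin{proof}
Put $A_K=A(Kf,Kg)$. We insert \eqref{eq:cov} with $a=u+y/2$, $b=u-y/2$, and integrate over $u\in\Lambda$. The result is
\[
A_K(z)=c\int_\Lambda\exp\Big(-\frac\pi2\big(\tau\|y\|^2+\tau^{-1}\|z-y/2\|_*^2\big)\Big)A(f,g)(z-y)\,dy .
\]
By \eqref{eq:ham}, $|q(z)-q(z-y)|=|[Xy,z-y/2]|\le\|y\|\,\|z-y/2\|_*$. Hence \eqref{eq:decay} gives
\[
|A_K(z)|e^{\pi|q(z)|}\le C\int_\Lambda\exp\Big(-\frac\pi{2\tau}\big(\tau\|y\|-\|z-y/2\|_*\big)^2\Big)(1+|z-y|)^{N'}dy .
\]
Since $\tau\|y\|-\|z-y/2\|_*\ge\tau\|y\|/2-\|z\|_*$, the right-hand side grows at most polynomially. So $(Kf,Kg)$ is admissible, and $A_K$ satisfies \eqref{eq:decay} with a new $N'$.

Next, $\|z\|_*^2\le2\|z-y/2\|_*^2+\tau^2\|y\|^2/2$, so the formula for $A_K$ gives $|A_K(z)|\le Ce^{-\pi\|z\|_*^2/(4\tau)}$. Taking the geometric mean with \eqref{eq:decay}, we obtain, with $\varepsilon=\pi/(8\tau)$ and for every $\kappa>0$,
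\begin{equation}\label{eq:AK}
|A_K(w)|\le C_\kappa e^{-\kappa|w|-\varepsilon\|w\|_*^2}.
\end{equation}
For $\zeta\in\Lambda_\C$ we have $\pi|[\im\zeta,w]|\le\varepsilon\|w\|_*^2+C_0|\zeta|^2$. So \eqref{eq:AB} shows that $B$ is entire and satisfies \eqref{eq:order}.

Identity \eqref{eq:BB} extends to complex $u$. The left-hand side of \eqref{eq:key} is therefore at most
\[
\int|A_K(w+z)A_K(w-z)|\,e^{2\pi|[Xz,w]|}\,dw .
\]
Since $2[Xz,w]=q(w-z)-q(w+z)$, the integrand is at most $C(1+|z|+|w|)^{2N'}$ by \eqref{eq:decay}. Since $|[Xz,w]|\le|Xy||w|+\|z-y\|\|w\|_*$, it is also at most $C_ye^{C|z|^2-|w|}$ by \eqref{eq:AK}. We use the first bound for $|w|\le2C(1+|z|^2)$ and the second bound elsewhere.
\end{proof}

\subsection{Zeros along eigenvectors}
\begin{proposition}\label{prop:zeros}
Let $Xv=\mu v$ with $0\neq v\in\C^{2d}$, and let $u\in\R^{2d}$ with $B(u)\ne0$. Then $\alpha\mapsto B(u+\alpha v)$ has finitely many zeros.
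\end{proposition}
\begin{proof}
The function $H(\eta)=B(u+\eta)\overline{B(u-\bar\eta)}$ is entire and $H(0)\ne0$. It suffices to show that $H(\alpha v)$ has finitely many zeros. For $z\in\Lambda$ and $\epsilon\in\R$, we apply \eqref{eq:key} at the points $u$ and $u\pm\epsilon z$ and get
\begin{align}
|H(z\pm iXz)|&\le C(1+|z|)^m,\label{eq:H1}\\
|H((1+\epsilon)z+iXz)\,H((1-\epsilon)z+iXz)|&\le C(1+|z|)^{2m}.\label{eq:H2}
\end{align}
We take $z=\zeta v+\bar\zeta\bar v$ with $\zeta\in\C$. For real $t$,
\begin{equation}\label{eq:param}
tz\pm iXz=(t\pm i\mu)\zeta v+(t\pm i\bar\mu)\bar\zeta\bar v .
\end{equation}
If $\re\mu=0$, then one of the vectors $z\pm iXz$ equals $2\zeta v$, and $H(\alpha v)$ is a polynomial by \eqref{eq:H1}.

Now let $\re\mu\ne0$, and suppose that $H(\alpha v)$ has at least $j>m$ zeros. Define
\begin{align*}
\Phi(\alpha,\beta)&=\frac1{2\pi}\int_0^{2\pi}\log|H(e^{i\theta}\alpha v+e^{-i\theta}\beta\bar v)|\,d\theta,\\
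s(w)&=\inf_{\alpha\ne0}\big(\Phi(\alpha,w/\alpha)-j\log|\alpha|\big).
\end{align*}
The function $\Phi$ is plurisubharmonic, and $\Phi(\alpha,w/\alpha)$ does not depend on $\arg\alpha$. Jensen's formula gives $\Phi(\alpha,0)\ge j\log|\alpha|-C$, so $s(0)>-\infty$. By Kiselman's principle, $s$ is subharmonic on $\C$. The choice $\alpha=(1+|w|)^{1/2}$ and \eqref{eq:order} give $s(w)\le C(1+|w|)$.

For $r>0$ take $\alpha=(t\pm i\mu)r$ and $\beta=(t\pm i\bar\mu)r$. By \eqref{eq:param}, $\Phi(\alpha,\beta)$ is the mean of $\log|H(tz\pm iXz)|$ over $|\zeta|=r$. Since $|\mu|=1$,
\[
\alpha\beta=r^2(t^2-1\pm2it\re\mu).
\]
For $t=1$ these points fill the punctured imaginary axis. As $j>m$, \eqref{eq:H1} shows that
\begin{equation}\label{eq:minus}
s(w)\to-\infty\qquad\text{as }|w|\to\infty,\ w\in i\R .
\end{equation}
So the Ahlfors--Heins theorem applies to $s-C$ and provides numbers $\sigma_\pm$. Put $w_t=t^2-1+2it\re\mu$. By \eqref{eq:H2},
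\[
s(r^2w_{1+\epsilon})+s(r^2w_{1-\epsilon})\le C_\epsilon,\qquad r\ge1,\ 0<\epsilon<1 .
\]
The argument of $w_t$ has non-vanishing derivative for $t>0$. Hence, for almost all $\epsilon$, we may divide by $r^2$ and pass to the limit. This gives $\sigma_+(2\epsilon+\epsilon^2)+\sigma_-(2\epsilon-\epsilon^2)\le0$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we find $\sigma_++\sigma_-\le0$. Consequently the subharmonic function $s(w)-\sigma_+\re w$ is bounded above on $\C$, and so it is constant. This contradicts \eqref{eq:minus}.
\end{proof}

\subsection{Jordan blocks}
\begin{proposition}\label{prop:jordan}
We have $\Lambda=\R^{2d}$, that is, $X$ is diagonalizable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:reg} and Proposition~\ref{prop:zeros}, Lemma~\ref{lem:entire} applies to $B$. Let $c$ and $b$ be as in \eqref{eq:hadamard}, and let $0\ne z\in\Lambda$. Since $B$ vanishes at infinity on $\R^{2d}$, we have $\re c(z)<0$. Comparing \eqref{eq:hadamard} at $u$ and $u+tz$, we get $b(u+tz,z)=b(u,z)+2tc(z)$ for $u\notin Z_z$ and small $t$. Writing $\partial_y$ for the derivative with respect to $u$ in the direction $y$, we conclude that
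\begin{equation}\label{eq:diag}
\re\partial_zb(u,z)=2\re c(z)<0,\qquad u\notin Z .
\end{equation}

Let $u$ be real and outside $Z_{z+iXz}\cup Z_{-z+iXz}$, and let $y\in\R^{2d}$ be small. By \eqref{eq:key}, applied to $y+rz$, the function
\[
r\mapsto B\big(u+y+iXy+r(z+iXz)\big)\,B\big(u-y+iXy+r(-z+iXz)\big)
\]
grows at most polynomially on $\R$. By \eqref{eq:hadamard} it is a non-zero polynomial times $\exp(2(c(z)-c(Xz))r^2+\ell(y)r)$, where
\[
\ell(y)=b(u+y+iXy,\,z+iXz)+b(u-y+iXy,\,-z+iXz).
\]
It follows that $\re c(z)\le\re c(Xz)$ for all $z\in\Lambda$. Since $X|_\Lambda$ is an isometry, a subsequence of $X^kz$ converges to $z$, so equality holds. Polynomial growth now forces $\re\ell(y)=0$ for all small $y$.

Fix one real $u$ for which this holds for all $z$ in a basis of $\Lambda$. Define a real bilinear form on $\R^{2d}\times\Lambda$ by $\beta(y,z)=\re\partial_yb(u,z)$. When we differentiate $\re\ell$ at $y=0$, the mixed terms cancel, and we obtain
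\[
\beta(y,z)=\beta(Xy,Xz),\qquad y\in\R^{2d},\ z\in\Lambda .
\]
Thus $\Lambda'=\{y:\beta(y,z)=0\text{ for all }z\in\Lambda\}$ is invariant under $X$, and $\dim\Lambda'\ge2d-\dim\Lambda$. By \eqref{eq:diag}, $\Lambda'\cap\Lambda=\{0\}$. So the invariant subspace $\Lambda'_\C$ contains no eigenvector. Hence $\Lambda'=\{0\}$ and $\Lambda=\R^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stft}]
By Proposition~\ref{prop:jordan}, Lemma~\ref{lem:normal} and \eqref{eq:symp}, we may assume $(2M)^2=I$. Then $X$ is orthogonal, and we may define $K$ with the standard norm on $\Lambda=\R^{2d}$. By Lemma~\ref{lem:entire}(i), $B$ is a polynomial times a Gaussian. The same is then true for $Kf\otimes\overline{Kg}$, and thus for $Kf$ and $Kg$. Explicitly,
\[
Kf(t)=\tau^{-d/2}e^{-\alpha|t|^2}\int_{\R^d}e^{2\beta t\cdot y}e^{-\alpha|y|^2}f(y)\,dy,
\]
with $\alpha=\pi(\tau+\frac1{4\tau})$ and $\beta=\pi(\tau-\frac1{4\tau})\ne0$. By analytic continuation, the Fourier transform of $e^{-\alpha|\cdot|^2}f$ is a polynomial times a Gaussian. Therefore $f=P_1\gamma_1$, and likewise $g=P_2\gamma_2$, with $\gamma_j=\rho(a_j)\hat S_j\phi$.

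By \eqref{eq:gauss}, admissibility implies $-\Sigma^{-1}\le M\le\Sigma^{-1}$. Since $|\det2M|=1$, we get $\det(\Sigma/2)\le1$. But $\Sigma/2$ is the mean of the positive matrices $S_jS_j^t$ of determinant one, and $\log\det$ is strictly concave. So $S_1S_1^t=S_2S_2^t$, and we may take $S_1=S_2=S$. Then $\|2S^tMS\|\le1$, and the determinant shows that $(2S^tMS)^2=I$.

Using \eqref{eq:symp} once more, assume $S=I$. Write $z=z_++z_-$ according to the eigenspaces of $2M$. Then
\[
|A(f,g)(z)|e^{\pm\pi q(z)}=C|R(z)|\,e^{-\pi|z_\mp|^2+\pi(a_1-a_2)\cdot z}.
\]
Both functions are integrable against $(1+|z|)^{-N}$. Integration in $z_\pm$ shows that $a_1=a_2$ and that $R$ has degree at most $N$ in each of $z_+$ and $z_-$. Hence $\deg P_1+\deg P_2\le2N$.
\end{proof}

\section{Uncertainty principles for metaplectic time-frequency representations}
We return to a general $\bA$ and the notation \eqref{eq:X}. The intertwining relation gives the covariance property (compare \cite{CR,CG})
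\begin{equation}\label{eq:shift}
|\W_\bA(\rho(a)f,\rho(b)g)(\lambda)|=|\W_\bA(f,g)(\lambda-E_1a-E_2b)| .
\end{equation}
For a function on $\R^k\times\R^{d-k}$ we write $f_s=f(\cdot,s)$. The following factorization is due to Gr\"ochenig and Shafkulovska, see \cite{GS24} and \cite[Lem.~4.1, Lem.~4.3]{GS25}.

\begin{lemma}\label{lem:GS}
There are $0\le k\le d$, $\A,\B\in\Sp(2d,\R)$, $c>0$, and an invertible matrix $(\Omega_0\ \Omega_1\ \Omega_2)$ such that, for all $f,g\in\ltd$,
\begin{equation}\label{eq:fact}
|\W_\bA(f,g)(\lambda)|=c\,\big|A\big((\hat\A f)_s,(\hat\B g)_t\big)(z)\big|,\qquad\lambda=\Omega_0z+\Omega_1s+\Omega_2t,
\end{equation}
for almost all $z\in\R^{2k}$ and $s,t\in\R^{d-k}$. For $k=0$ the right-hand side means $c|\hat\A f(s)\hat\B g(t)|$.
\end{lemma}

We adapt this factorization to $M$.

\begin{lemma}\label{lem:adapt}
We have $E_1\J E_1^t=\Omega_0\J\Omega_0^t$. If $\spr(X)\le1$, then \eqref{eq:fact} can be chosen so that, with $z=(z_1,z_2)\in\R^{2n}\oplus\R^{2(k-n)}$,
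\begin{equation}\label{eq:split}
\lambda\cdot M\lambda=z_1\cdot M_1z_1+q'(z_2,s,t),\qquad q'(z_2,0,0)=z_2\cdot M_2z_2 .
\end{equation}
Here $q'$ is a quadratic form and $M_1,M_2$ are as in Lemma~\ref{lem:normal}. The map $z_1\mapsto\Omega_0(z_1,0)$ is an isomorphism onto $V$ that intertwines $2\J M_1$ and $X|_V$.
\end{lemma}
\begin{proof}
Let $w=(z',(s',\sigma'))\in\R^{2k}\oplus\R^{2(d-k)}$, and replace $f$ by $\rho(\A^{-1}w)f$. By \eqref{eq:shift}, this translates $|\W_\bA(f,g)|$ by $E_1\A^{-1}w$. By \eqref{eq:fact}, it translates the same function by $\Omega_0z'+\Omega_1s'$. A non-zero $L^2$-function has no period, so the two vectors agree. Since $\A^{-1}\J\A^{-t}=\J$, the first claim follows.

Put $M_0=\Omega_0^tM\Omega_0$. Then $X$ maps into the range of $\Omega_0$, and $X\Omega_0=\Omega_0\,2\J M_0$. So $\Omega_0$ identifies the generalized eigenspaces of $2\J M_0$ and $X$ for all non-zero eigenvalues. By Lemma~\ref{lem:normal} and \eqref{eq:symp} we may assume $M_0=M_1\oplus M_2$. As $M_1$ is invertible, completing the square gives
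\[
\lambda\cdot M\lambda=\tilde z_1\cdot M_1\tilde z_1+q'(z_2,s,t),\qquad\tilde z_1=z_1-L_1s+L_2t,
\]
with linear maps $L_1,L_2$. The operator that acts on each slice $f_s$ by $\rho(-L_js,0)$ is a linear coordinate change followed by a chirp, so it is metaplectic. We compose $\hat\A$ with this operator for $j=1$, and $\hat\B$ with the one for $j=2$. By \eqref{eq:cov}, formula \eqref{eq:fact} then holds in the coordinates $(\tilde z_1,z_2,s,t)$.
\end{proof}

In particular, $E_1\J E_1^t$ has rank $2k$. The number $k$ is the uncertainty rank of \cite{GNS}, and the dichotomy of \cite{GS25} is between $E_1\J E_1^t=0$ and $E_1\J E_1^t\neq0$.

\begin{theorem}[Beurling-type and Hardy-type]\label{thm:main}
Let $\bA\in\Sp(4d,\R)$, let $M$ be real and symmetric, and let $1\le p\le\infty$ and $N\in\R$. There exist non-zero $f,g\in\ltd$ that satisfy \eqref{eq:cond} if and only if one of the following holds.
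\begin{enumerate}[(i)]
\item $\spr(X)<1$.
\item $\spr(X)=1$, $X|_V$ is diagonalizable over $\C$, and $N>\nu/p$ if $p<\infty$, or $N\ge0$ if $p=\infty$.
\end{enumerate}
In case (ii) let $2n=\dim V$. There are $\A,\B\in\Sp(2d,\R)$, depending only on $\bA$ and $M$, such that every such pair $f,g$ is given by finite sums
\begin{equation}\label{eq:extremal}
\hat\A f=\sum_\alpha(x^\alpha\gamma)\otimes f_\alpha,\qquad\hat\B g=\sum_\alpha(x^\alpha\gamma)\otimes g_\alpha,
\end{equation}
with one Gaussian $\gamma$ on $\R^n$ and $f_\alpha,g_\alpha\in L^2(\R^{d-n})$. For $n=d$, the $f_\alpha,g_\alpha$ are constants.
\end{theorem}
\begin{proof}
We use the coordinates of Lemma~\ref{lem:adapt}. If $(2M_1)^2=I$, we write $z_1=z_++z_-$ according to the eigenspaces of $2M_1$. They have dimensions $n_\pm$, and $z_1\cdot M_1z_1=(|z_+|^2-|z_-|^2)/2$.

\emph{Step 1. Existence.} In case (i) we have $n=0$, and in case (ii) we may assume $(2M_1)^2=I$. Choose $\hat\A f=\hat\B g=\phi\otimes\chi$ with $0\ne\chi\in C_c(\R^{d-k})$. By \eqref{eq:fact} and \eqref{eq:split}, there is $\varepsilon>0$ with
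\[
|\W_\bA(f,g)(\lambda)|e^{\pi|\lambda\cdot M\lambda|}\le Ce^{-\pi\min(|z_+|^2,|z_-|^2)}e^{-\varepsilon|z_2|^2}|\chi(s)\chi(t)| .
\]
This implies \eqref{eq:cond} in both cases.

\emph{Step 2. The structure for $\spr(X)=1$.} Let $f,g\neq0$ satisfy \eqref{eq:cond}. By H\"older's inequality, \eqref{eq:cond} also holds with $p=1$ and some exponent $N_1\geq0$. To shorten the notation, we write $f,g$ for $\hat\A f,\hat\B g$. For $a\in\R^{2(k-n)}$ put
\[
f_{s,a}(x)=\langle f_s(x,\cdot),\rho(a)\phi\rangle_{L^2(\R^{k-n})},\qquad x\in\R^n,
\]
and define $g_{t,b}$ in the same way. Moyal's formula in the variable $z_2$ gives
\[
|A(f_{s,a},g_{t,b})(z_1)|\le\int|A(f_s,g_t)(z_1,z_2)|\,e^{-\pi|z_2-a+b|^2/2}\,dz_2 .
\]
Since $\|2M_2\|<1$, the last factor is at most $C(1+|z_2|)^{-N_1}e^{-\pi|q'(z_2,s,t)|}$, where $C$ depends on $a,b,s,t$. Moreover, $|z_1\cdot M_1z_1|-|q'|\le|\lambda\cdot M\lambda|$. By Fubini's theorem, for almost all $(s,a,t,b)$ with $f_{s,a}\ne0$ and $g_{t,b}\ne0$, the pair $(f_{s,a},g_{t,b})$ is admissible for $M_1$ with exponent $N_1$.

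The map $f\mapsto(f_{s,a})_{s,a}$ is an isometry, so these parameters form a set of positive measure. By Theorem~\ref{thm:stft}, $2\J M_1$ is diagonalizable, and $f_{s,a},g_{t,b}\in\mathcal P\gamma$. Here $\mathcal P$ is the space of polynomials of degree at most $2N_1$, and $\gamma$ is a Gaussian. Up to a constant factor, $\gamma$ is determined by $f_{s,a}$ alone and also by $g_{t,b}$ alone. By Fubini's theorem it is therefore the same for almost all parameters. The isometry above commutes with the orthogonal projection onto $\mathcal P\gamma$ in the variable $x$. Hence $f,g\in\mathcal P\gamma\otimes L^2(\R^{d-n})$, which is \eqref{eq:extremal}.

\emph{Step 3. The exponent.} We change the variable $z_1$ by the matrix $S$ of Theorem~\ref{thm:stft}. Then $(2M_1)^2=I$, and \eqref{eq:extremal} gives
\begin{equation}\label{eq:slice}
|\W_\bA(f,g)(\lambda)|=|R_{z_2,s,t}(z_1)|\,e^{-\pi|z_1|^2/2}
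\end{equation}
for the original pair $f,g$. The polynomials $R_{z_2,s,t}$ are non-zero on a set of positive measure. By \eqref{eq:cond} and Fubini's theorem, there is a polynomial $R\ne0$ such that both functions $R(z_1)e^{-\pi|z_\mp|^2}(1+|z_1|)^{-N}$ lie in $L^p(\R^{2n})$. Choose the sign with $n_\pm=\nu$ and fix a generic $z_\mp$. We obtain a non-zero polynomial on $\R^\nu$ whose product with $(1+|\cdot|)^{-N}$ lies in $L^p(\R^\nu)$. This forces $N>\nu/p$ if $p<\infty$, and $N\ge0$ if $p=\infty$.

\emph{Step 4. The case $r=\spr(X)>1$.} If $f,g\ne0$ satisfy \eqref{eq:cond}, they also satisfy it with $M/r$ in place of $M$. So \eqref{eq:slice} holds in the coordinates adapted to $M/r$. Condition \eqref{eq:cond} for $M$ then gives a polynomial $R\ne0$ such that
\[
R(z_1)\,e^{\pi(r-1)|z_\pm|^2/2-\pi(r+1)|z_\mp|^2/2}(1+|z_1|)^{-N}\in L^p(\R^{2n})
\]
for both signs. This is impossible, since $n_++n_->0$.
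\end{proof}

\section{Uncertainty principles for quadratic time-frequency representations}
For positive semidefinite $M$ put $T_j=E_j^tM^{1/2}$ and
\[
\Sigma(\Gamma)=T_1^t\Gamma T_1+T_2^t\Gamma T_2,\qquad h(\bA,M)=\inf_{S\in\Sp(2d,\R)}\|\Sigma(SS^t)\| .
\]

\begin{theorem}[Hardy-type]\label{thm:quad}
Let $\bA\in\Sp(4d,\R)$ and let $M$ be positive semidefinite. There exists a non-zero $f\in\ltd$ with
\begin{equation}\label{eq:quad}
e^{\pi\lambda\cdot M\lambda}\,\W_\bA(f,f)\in L^2(\R^{2d})
\end{equation}
if and only if $h(\bA,M)<1$. In that case $f$ can be chosen to be a Gaussian.
\end{theorem}

For positive definite $M$ it follows that the bound $|\W_\bA(f,f)(\lambda)|\le Ce^{-\pi\lambda\cdot M\lambda}$ forces $f\equiv0$ if $h(\bA,M)>1$, and holds for some Gaussian if $h(\bA,M)<1$. The proof rests on a variant of Proposition~\ref{prop:zeros}.

\begin{lemma}\label{lem:random}
Let $H$ be entire on $\C^n$ with $H(0)\ne0$ and $|H(\zeta)|\le Ce^{C|\zeta|^2}$. Let $Y_1,Y_2$ be centered, possibly degenerate, Gaussian random vectors in $\C^n\cong\R^{2n}$ such that the complex matrices $\E\,Y_jY_j^t$ add up to zero. Then there is no constant $C$ with
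\begin{equation}\label{eq:random}
\sum_{j=1,2}\E\log|H(wY_j)|\le C-\log|w|+C(\im w)^2,\qquad w\in\C,\ |w|\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{eq:random}. Suppose that the support of $Y_j$ contains a complex line. Subtract from the real covariance matrix of $Y_j$ the largest possible multiple of the projection onto this line. This writes $Y_j$, in distribution, as an independent sum $Y_j'+Y_j''$, where $Y_j'$ has smaller support and $Y_j''$ is rotation-invariant on the line. Passing to $Y_j'$ does not change $\E\,Y_jY_j^t$, and it preserves \eqref{eq:random} by the sub-mean value inequality. So we may assume that neither support contains a complex line.

Then $Y_1=Tx$ and $iY_2=T'x'$ in distribution, with standard real Gaussian vectors $x,x'$ and injective complex matrices $T,T'$. The hypothesis says $TT^t=T'T'^t$. So $T$ and $T'$ have the same range, and $T'=TO$ with $OO^t=I$. (If the range is zero, \eqref{eq:random} is plainly false.) The polar decomposition of a complex orthogonal matrix is $O=e^{iD}O'$, with $D$ real antisymmetric and $O'$ real orthogonal \cite[Ch.~XI]{Gant}. Put
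\[
s(w)=\inf_{\tau\in\C}\E\log|H(wTe^{i\tau D}x)| .
\]
The expectation is plurisubharmonic in $(w,\tau)$. It is independent of $\im\tau$ because the law of $x$ is rotation-invariant. By Kiselman's principle, $s$ is subharmonic. It is even, and $s(0)=\log|H(0)|$.

The choices $\tau=0$ and $\tau=1$ show that $\tilde s(w)=s(w)+s(iw)$ is at most the left-hand side of \eqref{eq:random}. Since $\tilde s(iw)=\tilde s(w)$, we get
\[
\tilde s(w)\le C'+C\min\big((\re w)^2,(\im w)^2\big),\qquad w\in\C.
\]
The Phragm\'en--Lindel\"of theorem in the sector $\epsilon\le\arg w\le\pi/2-\epsilon$ gives $\tilde s(w)\le C'+\frac C2\tan\epsilon\,\im(w^2)$ there. Letting $\epsilon\to0$, we see that $\tilde s$ is bounded above, hence constant. This contradicts \eqref{eq:random} for large real $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
\emph{Step 1. Laplace transforms.} For $y\in\R^{2d}$ let $Z_y$ be the self-adjoint operator with $e^{2\pi itZ_y}=\rho(t\J^{-1}y)$, that is, $Z_y=y\cdot(x,\frac1{2\pi i}\nabla)$. Put $L_f(y)=\|e^{2\pi Z_y}f\|_2^2\in[0,\infty]$. Then
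\[
L_{\hat Sf}(y)=L_f(S^ty),\qquad L_{\rho(a)\phi}(y)=e^{4\pi y\cdot a+2\pi|y|^2}.
\]
Applied to $\hat\bA(f\otimes\bar f)$, the first identity gives
\[
\int|\W_\bA(f,f)(\lambda)|^2e^{4\pi\xi\cdot\lambda}\,d\lambda=L_f(E_1^t\xi)L_f(E_2^t\xi).
\]
Let $U\subseteq\R^{2d}$ be a subspace with orthogonal projection $P_U$. We put $\xi=M^{1/2}\eta$ and integrate against $e^{-2\pi|\eta|^2}$ over $U$. This yields
\begin{equation}\label{eq:laplace}
\int_UL_f(T_1\eta)L_f(T_2\eta)e^{-2\pi|\eta|^2}d\eta=c_U\int|\W_\bA(f,f)(\lambda)|^2e^{2\pi|P_UM^{1/2}\lambda|^2}d\lambda .
\end{equation}
With $U=\R^{2d}$ we see that $f=\hat S\phi$ satisfies \eqref{eq:quad} if and only if $\|\Sigma(SS^t)\|<1$. It remains to derive a contradiction from \eqref{eq:quad} when $f\neq0$ and $h(\bA,M)\ge1$.

\emph{Step 2. Duality.} The convex set of real symmetric $\Gamma$ with $\Gamma+i\J\ge0$ contains all $SS^t$. By Williamson's theorem, each of its elements dominates some $SS^t$. So $h(\bA,M)$ is the infimum over this set of $\max_D\tr(D\Sigma(\Gamma))$, where $D\ge0$ and $\tr D=1$. By the minimax theorem \cite{Sion}, there is one such $D$ for which $\Delta=T_1DT_1^t+T_2DT_2^t$ satisfies
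\[
\tr(S^t\Delta S)\ge1\qquad\text{for all }S\in\Sp(2d,\R).
\]
Let $U$ be the range of $D$. The left-hand side of \eqref{eq:laplace} is finite, and it does not change if we replace $f$ by $\hat S^{-1}f$ and $T_j$ by $S^tT_j$. By the symplectic normal form of a semidefinite quadratic form \cite[Thm.~21.5.3]{Hor85}, we may therefore assume that $\Delta$ is the matrix of
\[
\sum_{l\le n}\mu_l(x_l^2+\omega_l^2)+\sum_{n<l\le n'}x_l^2,\qquad\mu_l>0 .
\]
Dilations in the variables $x_l$, $l>n$, show that $2\sum\mu_l\ge1$.

\emph{Step 3. Slices.} For $\eta\in U$ the vector $T_j\eta$ lies in the range of $\Delta$. So $T_j\eta=(Y_j,(u_j,0))$ with $Y_j\in\R^{2n}$ and $u_j\in\R^{d-n}$, and
\[
L_f(T_j\eta)=\int_{\R^{d-n}}e^{4\pi u_j\cdot s}L_{f_s}(Y_j)\,ds .
\]
Put $\Theta_{s,t}(\eta)=e^{4\pi(u_1\cdot s+u_2\cdot t)}L_{f_s}(Y_1)L_{f_t}(Y_2)e^{-2\pi|\eta|^2}$. As in the proof of \cite[Thm.~5.4]{GS25}, Fubini's theorem provides $s,t$ such that $f_s,f_t\in L^2(\R^n)$ are non-zero and both $\Theta_{s,t}$ and $\Theta_{t,s}$ are integrable over $U$.

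Now let $\eta$ be a centered Gaussian vector with covariance $D$. Identify $\R^{2n}$ with $\C^n$ by $(x,\omega)\mapsto x-i\omega$. The form of $\Delta$ shows that
\begin{equation}\label{eq:moments}
\E\,Y_1Y_1^t+\E\,Y_2Y_2^t=0,\qquad\E|Y_1|^2+\E|Y_2|^2\ge1=\E|\eta|^2 .
\end{equation}
For $r\ge1$ the density of $r\eta$ on $U$ is at most $C/r$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\log\Theta_{s,t}(r\eta)+\E\log\Theta_{t,s}(r\eta)\le C-2\log r .
\end{equation}

\emph{Step 4. The Bargmann transform.} For $g\in L^2(\R^n)$, the Bargmann transform $F_g$ is entire and satisfies $|F_g(a)|=|A(g,\phi)(a)|e^{\pi|a|^2/2}$. The Cauchy--Schwarz inequality $|\langle g,\rho(a)\phi\rangle|^2\le L_g(y)L_{\rho(a)\phi}(-y)$ reads
\[
\log L_g(y)\ge2\log|F_g(a)|-\pi|a-2y|^2+2\pi|y|^2 .
\]
Choose $a_0$ such that $H(\zeta)=F_{f_s}(a_0+2\zeta)F_{f_t}(a_0+2\zeta)$ does not vanish at $0$. We insert the last inequality into \eqref{eq:jensen}, with $y=rY_j$ and $a=a_0+2re^{i\theta}Y_j$. The terms that are linear in $u_j$ have mean zero. By \eqref{eq:moments}, the terms $2\pi r^2(|Y_1|^2+|Y_2|^2-|\eta|^2)$ have non-negative mean. We are left with
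\[
\sum_{j=1,2}\E\log|H(re^{i\theta}Y_j)|\le C-\log r+Cr^2\theta^2,\qquad r\ge1,\ |\theta|\le\pi/2 .
\]
Since the $Y_j$ are symmetric, this is \eqref{eq:random}, which contradicts Lemma~\ref{lem:random}.
\end{proof}

\section{Examples and remarks}
\subsection{The weights of Gr\"ochenig and Shafkulovska}
Let $k\ge1$. For the matrix in \cite[Thm.~4.4]{GS25}, the form $z\cdot\Omega_0^tM\Omega_0z$ is $x\cdot\omega$ on $\R^{2k}$. The non-zero eigenvalues of $X$ are $\pm1$, they are semisimple, and $\nu=k$. So Theorem~\ref{thm:main} contains that theorem. It also shows that its constant and the range $N\le k$ in \cite[Thm.~3.4]{GS25} are optimal. For the matrix in \cite[Cor.~4.5]{GS25}, the non-zero eigenvalues are $\pm i\alpha$, and $\nu=2k$ when $\alpha=1$.

\subsection{The critical case}
Consider the short-time Fourier transform with $d=2$, $p=1$, and the weight $e^{\pi|Lx\cdot\omega|}$. Then $X=\diag(L,-L^t)$. If $L$ is a rotation, non-zero solutions exist exactly for $N>2$. If $L=\diag(1,\frac12)$, they exist exactly for $N>1$. If $L=\begin{psmallmatrix}1&\epsilon\\0&1\end{psmallmatrix}$ with $\epsilon\ne0$, they do not exist for any $N$.

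\subsection{Sesquilinear and quadratic representations}
For the $\tau$-Wigner distribution we have $E_1=\diag((1-\tau)I,\tau I)$ and $E_2=\diag(\tau I,(1-\tau)I)$. For $M=\alpha I$ with $\alpha>0$, the inequality $\tr SS^t\ge2d$ gives
\[
h(\bA,M)=\alpha\big(\tau^2+(1-\tau)^2\big),\qquad\text{whereas}\qquad\spr(X)=2\alpha|\tau(1-\tau)| .
\]
So for every $\tau\ne\frac12$ the quadratic representation obeys a strictly stronger uncertainty principle than the sesquilinear one. For $\tau=0$, Theorem~\ref{thm:quad} reduces to the $L^2$-version of Hardy's theorem due to Cowling and Price \cite{CP}.

For the short-time Fourier transform and the Wigner distribution, the examples in Step~1 of the proof of Theorem~\ref{thm:main} can be chosen with $f=g=\hat S\phi$. So Theorem~\ref{thm:main} also settles these two quadratic representations for all $M$. For general $\bA$ and indefinite $M$ it gives only a sufficient condition for $f\equiv0$. Already for $\tau=0$, that problem includes Fourier pairs with two indefinite forms, as studied in \cite{Dem09}.

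\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:entire}]
\emph{Step 1. One direction.} Let $v\in\Lambda_\C$ be such that $B_u(\alpha)=B(u+\alpha v)$ has finitely many zeros for almost all $u\in\R^m$. For some $n$, it has at most $n$ zeros for all $u$ in a subset of $\R^m$ that is not a null set. For these $u$, Hadamard's theorem and \eqref{eq:order} give $B_u=Pe^{c\alpha^2+b\alpha}$ with $\deg P\le n$. Hence
\begin{equation}\label{eq:ode}
p_1B_u'=p_2B_u
\end{equation}
with polynomials $p_1\ne0$ and $p_2$ of degrees at most $n$ and $n+1$.

Comparing Taylor coefficients in $\alpha$ turns \eqref{eq:ode} into a homogeneous linear system for the $2n+3$ coefficients of $p_1,p_2$. Its entries are entire in $u$. All minors of order $2n+3$ vanish on a subset of $\R^m$ that is not a null set, so they vanish identically. Hence the system has a non-trivial solution whose components are entire in $u$. For this solution $p_1\not\equiv0$, because $B\not\equiv0$.

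Let $Z_v$ be the zero set of the product of $B$ and the leading coefficient of $p_1$. For $u\in\C^m\setminus Z_v$ we have $B_u'/B_u=p_2/p_1$. So $B_u$ has at most $n$ distinct zeros, and
\[
B_u(\alpha)=P_{u,v}(\alpha)\,e^{c(u,v)\alpha^2+b(u,v)\alpha}.
\]
Here $2c(u,v)\alpha+b(u,v)$ is the quotient in the Euclidean division of $p_2$ by $p_1$. Thus $b(\cdot,v)$ and $c(\cdot,v)$ are holomorphic outside $Z_v$. By \eqref{eq:order}, $|c(u,v)|\le C_0$. The theorems of Riemann and Liouville show that $c(u,v)=c(v)$ does not depend on $u$.

\emph{Step 2. Proof of (i).} We apply Step 1 to the given basis $v_1,\dots,v_l$ of $\Lambda_\C$, and take $u\in\R^m$ outside all $Z_{v_j}$. These sets meet $u+\Lambda_\C\cong\C^l$ in proper analytic subsets. So the zero set of $B$ in $\C^l$ meets almost every line parallel to a coordinate axis in a bounded number of points.

By Wirtinger's theorem, the area of a complex hypersurface is the sum of the areas of its projections to the coordinate hyperplanes, counted with multiplicity \cite{Chirka}. So the zero set has area $O(R^{2l-2})$ in the ball of radius $R$. By Stoll's theorem \cite{Stoll}, a hypersurface with this property is algebraic. (For $l=1$ the zero set is simply finite.) Therefore $B=Pe^Q$ on $u+\Lambda_\C$, with a polynomial $P$ and an entire function $Q$. By \eqref{eq:order}, $Q$ is a polynomial of degree at most two on every complex line through $u$, and hence on $u+\Lambda_\C$.

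\emph{Step 3. Proof of (ii).} By (i), Step 1 applies to every $\zeta\in\Lambda_\C$ and yields $c(\zeta)$, $b(u,\zeta)$ and $Z_\zeta$. Given finitely many $\zeta$, for almost all real $u$ the numbers $c(\zeta)$ and $b(u,\zeta)$ are the values of the quadratic and the linear part of $Q(u+\cdot)$ from (i). So $c$ agrees with a quadratic form on every finite set, and it is therefore a quadratic form. Likewise, for $\zeta=\sum\zeta_jv_j$ we have $b(u,\zeta)=\sum\zeta_jb(u,v_j)$ for almost all real $u$. By analytic continuation this holds wherever both sides are defined. We put $Z=\bigcup_jZ_{v_j}$, define $b$ outside $Z$ by this formula, and replace $Z_\zeta$ by $Z_\zeta\cup Z$.
\end{proof}

\end{document}
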